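# A short proof that irreducible representations of simple groups have generic stabilizers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. All stabilizers are group schemes. A subgroup scheme $G_*\subset G$ is a *stabilizer in general position* (s.g.p.) for a $G$-module $V$ if $G_w$ is $G(k)$-conjugate to $G_*$ for all $w$ in a dense open subset of $V$. We give a new proof of the following theorem.

**Theorem A** (Garibaldi–Guralnick [GG, Theorem 1.1]). *Every irreducible representation $V$ of a simple algebraic group $G$ has an s.g.p. $G_*$. If $\dim V>\dim G$, then $G_*$ is finite. If moreover the kernel of the representation is central, then $G_*^\circ$ lies in a torus and $\operatorname{Lie}(G_*)$ is toral.*

**Previous work.** In characteristic zero the theorem follows from [R1] and [AVE]. In positive characteristic, the only proof I know is that of [GG]. It rests on the book-length memoir of Guralnick and Lawther [GL], which determines the groups $G_w(k)$, and on four papers [GG1, GG2] on the Lie algebra stabilizers, parts of which use Magma. General bounds beyond which a module for a simple group is generically free appear in [GG1] and [BGG]. These allow reducible modules, but are proved type by type and, for group schemes, exclude some characteristics.

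**What is new.** Most of that work is replaced by one inequality, which has a half-page proof valid for all types and characteristics.

**Theorem B.** *Let $G\subset GL(V)$ be a smooth connected subgroup acting irreducibly, and put $d=\dim V$ and $\mathfrak g=\operatorname{Lie}G$. For $r\ge1$, the following hold whenever the sets are nonempty:*
$$\dim\{g\in G:\operatorname{rk}(g-1)=r\}\le \frac{2r\dim G}{d},\qquad \dim\{x\in\mathfrak g:\operatorname{rk}x=r\}\le \frac{2r\dim G}{d}-1 .$$
*In particular, if $d>2\dim G$, a generic vector has trivial stabilizer.*

The second simplification is that we never compute the stabilizers of the remaining modules. We show only that they cannot vary in families.

The proof uses no result of [GG], [GL], [GG1], [GG2] or [BGG]. It is not free of cases. Like the earlier proof, it uses Lübeck's list of small irreducible modules, which was obtained partly by computer. All other calculations are done by hand below.

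**Quoted results.** Besides standard structure theory and that list (Section 4), we use the following.

* **(K)** [K, Corollary 3.5]. If a semisimple group acts linearly and the orbit of $w\ne0$ has $0$ in its closure, then the points fixing $w$ lie in a proper parabolic subgroup.
* **(M)** [M1; BMR, Lemma 2.6, Corollaries 3.7 and 3.8]. A subgroup of a reductive group $G$ is *$G$-cr* if, whenever it lies in a parabolic subgroup $P$, it lies in a Levi subgroup of $P$. Finite subgroups of order invertible in $k$ are $G$-cr. For a finite group $\Gamma$, the closed $G$-orbits in $\operatorname{Hom}(\Gamma,G)$ are those with $G$-cr image, and there are finitely many of them.
* **(D)** [DG, IV.3.3.7]. For $p>0$, a connected affine algebraic group scheme over an algebraically closed field that contains no $\alpha_p$ is diagonalizable.
* **(R)** [R2]. A parabolic subgroup has a dense orbit on its unipotent radical.

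We also use the usual dimension formulas and dominance order for nilpotent orbits in $\mathfrak{sl}_n$, and in $\mathfrak{sp}_n$ and $\mathfrak{so}_n$ when $p\neq2$.

## 2. Proof of Theorem B

The use of (K) to show that invariant tensors are semistable is known [CLZ, Lemma 63], as is the link between instability and blocks of zeros [BCC]. We combine these ideas with a tangent space computation.

Let $SL(V)\times SL(V)$ act on $\operatorname{End}V$ by $y\mapsto ayb^{-1}$. Put $m=\dim G$, and let $\omega\in\wedge^m\operatorname{End}V$ be the wedge of a basis of $\mathfrak g$. The derived group of $G$, embedded diagonally, fixes $\omega$. It acts irreducibly on $V$, so it lies in no proper parabolic subgroup. By (K), the orbit closure of $\omega$ does not contain $0$.

Let $x\in\operatorname{End}V$ have rank $r\geq 1$, and put
$$\mathfrak s=\{y\in\mathfrak g: y(\ker x)\subset\operatorname{im}x\}.$$
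Let $a(t)$ act as $t^{d-r}$ on $\operatorname{im}x$ and as $t^{-r}$ on a complement. Let $b(t)^{-1}$ act as $t^{-r}$ on $\ker x$ and as $t^{d-r}$ on a complement. Both have determinant $1$. The order of $a(t)yb(t)^{-1}$ at $t=0$ is

* at least $-2r$ for every $y$;
* at least $d-2r$ for $y\in\mathfrak s$;
* equal to $2d-2r$ for $y=x$.

Put $\epsilon=1$ if $x\in\mathfrak g$ and $\epsilon=0$ otherwise. Choose a basis of $\mathfrak g$ that extends a basis of $\mathfrak s$ and contains $x$ if $\epsilon=1$. The transform of $\omega$ then has order at least $d(\dim\mathfrak s+\epsilon)-2rm$. It cannot tend to $0$, so
$$\dim\mathfrak s+\epsilon\le 2rm/d. \tag{1}$$

A tangent vector at $x$ to the variety of rank $r$ operators maps $\ker x$ into $\operatorname{im}x$. So the tangent space at $x$ to the second set in Theorem B lies in $\mathfrak s$. If $x=g-1$, then $g$ fixes $\ker x$, so the tangent space at $g$ to the first set lies in $\mathfrak s g$. Both bounds now follow from (1).

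The last assertion follows from a standard count, which goes back to Andreev and Popov [AP]. For a variety $X\subset\operatorname{End}V$, write $X_r$ for its rank $r$ locus. The pairs $(y,w)\in X_r\times V$ with $yw=0$ form a variety of dimension $\dim X_r+d-r$. Hence, for $r\ge 1$:

> **(C)** If a generic vector is killed by some element of $X_r$, then $\dim X_r\ge r$. If $X$ is a cone, then $\dim X_r\ge r+1$.

For $d>2m$, apply (C) to $X=G-1$ and $X=\mathfrak g$. A generic stabilizer has no nontrivial points and has zero Lie algebra, so it is trivial. ∎

## 3. Rigidity and a test on nilpotent elements

Theorem A is clear for the trivial module. Otherwise we may replace $G$ by its image in $GL(V)$. Indeed, the image is simple, the kernel is finite, stabilizers pull back to stabilizers, and maximal tori pull back to maximal tori under a central isogeny.

From now on $G\subset GL(V)$ is simple, with maximal torus $T$, roots $\Phi$, root vectors $e_\alpha$ and Weyl group $W$. We write $V=L(\lambda)$, using Bourbaki's numbering, and name groups up to central isogeny.

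Call $V$ *good* if it has an s.g.p. which, when $d>\dim G$, is finite with diagonalizable identity component. A connected diagonalizable subgroup $A$ is central in the smooth group $C_G(A)^\circ$, so it lies in a torus. It therefore suffices to prove that every $V$ is good.

Let $Z\subset V$ be a subspace with $GZ$ dense. Put $K=\overline{k(Z)}$ and let $v\in Z\otimes K$ be the generic point of $Z$. Except in Section 5, we take $Z=V$.

For a $k$-subgroup scheme $H$, the set of points of $V$ whose geometric stabilizer is conjugate to $H$ is constructible and $G$-stable. Consequently:

> **(G)** An s.g.p. exists if and only if $G_v$ is $G(K)$-conjugate to a subgroup scheme defined over $k$.

**Lemma 1.** *The module $V$ is good in each of the following cases.*

1. *$G_v$ is finite étale and $G_v(K)$ is $G$-cr.*
2. *$G_v$ is infinitesimal and diagonalizable.*

*Proof.* For (1), put $\Gamma=G_v(K)$. By (M), the quotient $\operatorname{Hom}(\Gamma,G)/\!/G$ is a finite $k$-scheme. So every closed orbit over $K$ contains a $k$-point, and (G) applies. (Martin uses (M) in a similar way in [M2].) For (2), conjugate $G_v$ into $T$. Every subgroup scheme of $T_K$ is defined over $k$. ∎

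Let $\mathcal N\subset\mathfrak g$ be the set of nilpotent elements $x$, with the extra condition $x^p=0$ if $p>0$. Say that $V$ *passes the test* if $\dim\mathcal N_r<r$ for all $r\ge1$. Say that it *passes the weak test* if $\dim\mathcal N_r\le r$ for all $r\ge1$.

**Lemma 2.**

1. *If $V$ passes the test, then $G_v$ is finite étale of order invertible in $k$. Hence $V$ is good.*
2. *If $p>0$ and $V$ passes the weak test, then $G_v^\circ$ is diagonalizable.*

*Proof.* (1) Suppose $\mathfrak g_v\ne0$. If $p>0$, it contains some $y\ne0$ with $y^p=0$ or $y^p=y$. If $p=0$, then $G_v$ contains $\mathbb G_a$ or $\mathbb G_m$. In all cases some nonzero $y\in\mathfrak g_v$ satisfies $f(y)=0$ for a monic $f\in k[t]$, of degree $p$ if $p>0$.

Put $X=\{y\in\mathfrak g:f(y)=0\}$. By (C), $\dim X_r\ge r$ for some $r\geq1$. The cone at infinity of $\overline{X_r}$ has the same dimension as $X_r$, lies in $\mathcal N$, and consists of operators of rank at most $r$. This contradicts the test. So $G_v$ is finite étale.

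Suppose $p>0$ and $G_v$ has an element of order $p$. Put $X=\{u-1:u\in G,\ u^p=1\}$. Again $\dim X_r\ge r$ for some $r\geq1$. Every component of $\overline{X_r}$ is stable under conjugation, so it contains $0$. The tangent cone at $0$ therefore has dimension at least $r$. It lies in $\mathfrak g$ and satisfies the homogeneous conditions $y^p=0$ and $\operatorname{rk}y\le r$. This again contradicts the test. Now apply (M) and Lemma 1.

(2) By (C) for the cone $\mathcal N$, no nonzero $y\in\mathfrak g_v$ has $y^p=0$. Apply (D). ∎

**Proposition 3.** *If $d>\max(4,\,2\dim G-3)$, then $V$ is good.*

*Proof.* If the test fails, then $e=\dim\mathcal N_r\ge r$ for some $r\geq1$. Theorem B gives $d(e+1)\le 2e\dim G$, that is,
$$d\le 2\dim G-\frac{2\dim G}{e+1}.$$
Now $e\le|\Phi|=\dim G-\operatorname{rank}G$. So $d\le4$ in rank one, and $d<2\dim G-2$ in higher rank. ∎

## 4. The remaining modules

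Since $V$ is faithful, it does not factor through a Frobenius or special isogeny. The restricted modules with $d\le\max(4,2\dim G-3)$ are listed in [L, Theorems 4.4 and 5.1], and in [Mz] for $A_\ell$ with $\ell\geq 12$. The nonrestricted ones follow from Steinberg's tensor product theorem. Up to graph automorphisms, each occurs in the list below.

Here $E$ is the natural module, $n=\dim E$, and $q>1$ is a power of $p$.

**I.** The natural modules of the classical groups; $S^2E$ and $\wedge^2E$ for $SL_n$; $\wedge^3k^n$ for $n=6,7,8$; the half-spin modules of $D_5,D_6,D_7$; the minuscule modules of $E_6,E_7$; the spin modules of $B_3,B_4,B_5$; $L(\omega_3)$ for $C_3$ with $p\ne2$; the 6-dimensional module of $G_2$ with $p=2$.

**II.** The modules for which $\lambda$ is a root and the zero weight space $V_0$ is nonzero.

**III.** The modules in Table 1 of Section 5.

**IV.**

* For $SL_n$: $S^3E$ ($p\ne2,3$); $L(\omega_1+\omega_2)$ ($p=3$ and $n\ge5$, or $p\ne3$ and $n=4,5$); $L(\omega_1+\omega_3)$ ($n=5$); $L(2\omega_2)$ ($n=5$, $p=3$); $\wedge^4k^9$; $\wedge^3k^n$ ($n\ge10$).
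* For $Sp_n$: $L(\omega_1+\omega_2)$ ($n=4$, $p\ne2,5$); $L(\omega_3)$ ($n=8$ and $p\ne3$, or $n=10$ and $p=2$).
* The half-spin module of $D_9$.

**V.**

* For $SL_n$: $E\otimes E^{[q]}$ and $E\otimes (E^*)^{[q]}$.
* For $SL_4$: $L(\omega_1+\omega_2)$ with $p=3$; $E\otimes(\wedge^2E)^{[q]}$; $E^{[q]}\otimes\wedge^2E$.
* For $Sp_4$ with $p=2$: $E\otimes E^\sigma$, where $\sigma$ is an odd power of the special isogeny.

**VI.** Restrictions of modules in III–V along the inclusions $B_3\subset D_4$ ($d=35$), $D_4\subset C_4$ ($d=48$, $p=2$), $B_7\subset D_8$ ($d=128$), $B_8\subset D_9$ ($d=256$), and $Sp_n\subset SL_n$ ($V=E\otimes E^{[q]}$, $n\geq4$).

In families I and II we have $d\le\dim G$, so only the existence of an s.g.p. is needed there.

## 5. Families I–III

### Family I

Since $G_{cw}=G_w$ for $c\neq0$, it suffices to find a dense orbit in $\mathbb P(V)$.

For natural modules, $S^2E$ and $\wedge^2E$, this is linear algebra. For $G_2$, the orbit of the highest weight line has dimension $5$.

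The listed modules of $A_5,A_6,A_7,D_5,D_6,D_7,E_6,E_7$ are the abelianized unipotent radicals of maximal parabolic subgroups of groups of type $E$. The centre of the Levi subgroup acts by scalars, so (R) applies.

For $B_3,B_4,B_5$ and $C_3$, put $Z=V_\lambda\oplus V_{-\lambda}$ and $w=v_\lambda+v_{-\lambda}$. Every other weight has the form $\pm\lambda+\alpha$ with $\alpha\in\Phi$, and its weight space is spanned by $e_\alpha w$. So $\mathfrak gw+Z=V$ and $GZ$ is dense. Finally, $T$ has a dense orbit in $\mathbb P(Z)$.

### A lemma on sections

Let $S$ be a set of weights of $V$. Put
$$Z=\bigoplus_{\mu\in S}V_\mu,\qquad A=\bigcap_{\mu\in S}\ker\mu\subset T.$$
Let $\Phi_0$ be a closed root subsystem, possibly empty, whose root subgroups fix $Z$ pointwise. Let $M'$ be the subgroup they generate.

**Lemma 4.** *Suppose that no root lies in $\mathbb ZS$, and that for some $w\in Z$ the vectors $e_\alpha w$ with $\alpha\notin\Phi_0$ form a basis of $V/Z$. Suppose also that one of the following holds.*

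* *(a) $\Phi_0=\emptyset$ and $A$ is connected.*
* *(b) No root is orthogonal to all of $\Phi_0$.*
* *(c) $\Phi_0=\emptyset$, $A$ is finite étale, and the stabilizer $W_S$ of $S$ in $W$ fixes no nonzero cocharacter.*

*Then $V$ has an s.g.p. with identity component $(M'A)^\circ$.*

*Proof.* The map $G\times Z\to V$ is smooth at $(1,w)$, so $GZ$ is dense. Let $v$ be the generic point of $Z$. The basis condition is open, so it holds at $v$.

Hence the scheme $\{g:gv\in Z\}$ is smooth at $1$, of dimension $\dim M'T$. It contains $M'T$, so it coincides with $M'T$ near $1$. Therefore $G_v^\circ\subset M'T$, and
$$G_v^\circ=L:=(M'A)^\circ,$$
which is defined over $k$. Since no root lies in $\mathbb ZS$, we also have $C_G(A)^\circ=T$.

*Cases (a) and (b).* Let $N$ be the reduced normalizer of $L$. In case (a), $N^\circ=C_G(A)^\circ=T$. In case (b), $N^\circ$ normalizes $M'$, the derived group of $L_{\rm red}$, and a maximal torus of $M'$ has centralizer $T$. So $N^\circ\subset M'C_G(M')^\circ\subset M'T$.

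In both cases the identity component of $Q=N/L_{\rm red}$ is a torus. For a finite group $\Gamma$ acting on $Q^\circ$, the group $H^1(\Gamma,Q^\circ)$ is finite. So $\operatorname{Hom}(\Gamma,Q)$ has finitely many $Q$-orbits. We can thus conjugate the finite group $G_v(K)/L(K)$ into $Q(k)$. Then $G_v$ is a union of translates of $L$ by $k$-points, and (G) applies.

*Case (c).* Now $G_v$ is finite étale and contains $A$. By Lemma 1 it suffices to show that $G_v$ is $G$-cr. Suppose it lies in a parabolic subgroup $P$.

By (M), $A$ lies in a Levi subgroup of $P$. So $P=P(\tau)$ for a cocharacter $\tau$ centralizing $A$, that is, a cocharacter of $T$. In particular, $P$ is defined over $k$.

If $\dot u\in N_G(T)(k)$ represents $u\in W_S$, then $\dot uv$ is the image of $v$ under a $k$-automorphism of $K$. Hence $G_{\dot uv}\subset P$. It follows that $G_v\subset P(u\tau)$ for every $u\in W_S$. Since $\sum_{u\ne1}u\tau=-\tau$, we get $G_v\subset P(\tau)\cap P(-\tau)$, which is a Levi subgroup of $P$. ∎

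### Family II

Take $S=\{0\}$, and let $\Phi_0$ consist of the roots that are not weights. It is empty or is the set of long roots. The nonzero weights have multiplicity one. So case (a) or (b) of Lemma 4 applies once we know that $e_\alpha V_0\ne0$ for $\alpha\notin\Phi_0$.

Suppose $\lambda$ is short, or there is only one root length. If $e_\alpha V_0=0$ for one such $\alpha$, then this holds for all of them. Then $G$ fixes $V_0$, which is impossible.

In the other case, faithfulness excludes $p=2$ in types $B,C,F$ and $p=3$ in type $G_2$. So $V=\mathfrak g$, and no root vanishes on $\operatorname{Lie}T$.

### Family III

Take $S$ to be the union of the *layers* $S_1,S_2,\dots$ in Table 1, together with $0$ in rows 1 and 2. The layers are mutually orthogonal subsets of $W\lambda$. Here $H_4$ and $H_8$ are Sylvester's Hadamard matrices, and the weights of $\wedge^jk^n$ are identified with $j$-element subsets of an $n$-element set. Such subspaces are familiar from Vinberg's theory and also appear in [GG] and in Premet's appendix to [GG2].

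**Table 1.**

| | Module | Layers | $\dim V/Z$ | Exponent of $A$ |
|---|---|---|---|---|
| 1 | $SO_n$, $L(2\varepsilon_1)$, $n\ge5$, $p\ne2$ | $\pm2\varepsilon_i$ | $\#\Phi$ | 2 |
| 2 | $C_4$, $L(\omega_4)$, $p\ne2$ | $\pm$ each row of $H_4$ | 32 | 2 |
| 3 | $C_4$, $L(\omega_3)$, $p=3$, $d=40$ | $\pm(0,1,1,1)$, $\pm(1,0,1,-1)$, $\pm(1,-1,0,1)$, $\pm(1,1,-1,0)$ | 32 | 3 |
| 4 | $C_2$, $L(\omega_1+\omega_2)$, $p=5$, $d=12$ | $\pm(2,1)$, $\pm(1,-2)$ | 8 | 5 |
| 5 | $D_8$, half-spin | $\pm\frac12$ times each row of $H_8$ | 112 | 2 |
| 6 | $\wedge^4k^8$ | the 7 pairs of parallel planes in $\mathbb F_2^3$ | 56 | 2 |
| 7 | $\wedge^3k^9$ | the 4 triples of parallel lines in $\mathbb F_3^2$ | 72 | 3 |
| 8 | $B_6$, spin | $\pm\frac12(1,1,1,1,1,1)$, $\pm\frac12(1,1,1,-1,-1,-1)$ | 60 | not needed |

Let $\Phi_0$ be the set of roots orthogonal to $S$. It is empty in rows 1–7 and has type $A_2\times A_2$ in row 8. In every row, $\dim V/Z=|\Phi\setminus\Phi_0|$.

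A nonzero vector of $\mathbb ZS$ outside $\pm S$ has squared length at least $2|\lambda|^2$, which exceeds that of any root. So no root lies in $\mathbb ZS$.

We verify the basis condition for all rows at once. Given $\alpha\notin\Phi_0$, let $S_i$ be the first layer not orthogonal to $\alpha$. Exactly one $\mu\in S_i$ has $(\mu,\alpha)<0$. In every row, $\langle\mu,\alpha^\vee\rangle$ is then nonzero in $k$, so $e_\alpha v_\mu\ne0$. Put
$$w_t=\sum_jt^j\sum_{\nu\in S_j}v_\nu .$$
Then $t^{-i}e_\alpha w_t\to e_\alpha v_\mu$ as $t\to0$.

The weight $\mu+\alpha$ is not in $S$. It is orthogonal to the layers before $S_i$, and $\mu$ is the unique member of $S_i$ having positive inner product with it. So $\mu+\alpha$ determines $i$, $\mu$ and $\alpha$. The limits are therefore independent modulo $Z$, and $w_t$ satisfies the basis condition for general $t$.

Row 8 satisfies (b) and has $d\le\dim G$. In rows 1–7, $A$ is finite of prime exponent, so it is connected or étale. The group $W_S$ equals $W$ in row 1, contains $-1$ in rows 2–5, and contains the translations in rows 6 and 7. So (a) or (c) holds, and the s.g.p. has identity component $A^\circ$. Thus all modules in family III are good.

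## 6. Family IV passes the test

Central isogenies identify nilpotent elements, preserving dimensions and closure relations. So we may view $0\neq x\in\mathcal N$ as an operator on $E$. Let $s$ be its rank on $E$ and $\pi$ its Jordan type, with parts equal to $1$ omitted. The parts are at most $p$ if $p>0$. Write $r(\pi)$ for the rank of $x$ on $V$.

It suffices to cover $\mathcal N\setminus\{0\}$ by finitely many sets, on each of which the rank on $V$ exceeds the dimension of the set. We use these elementary facts, where $J_a$ is a Jordan block of size $a$.

* Rank does not increase under degeneration and is superadditive in filtrations. It drops by at most $c$ on passing to a subquotient whose dimension is smaller by $c$.
* $J_a\otimes J_b$ has $\min(a,b)$ blocks. The rank on $M\otimes M'$ is at least $\operatorname{rk}(x|M)\cdot\dim M'$.
* For $p\ne2$, the ranks on $S^2J_2$ and $S^2J_3$ are $2$ and $4$. For $p\ne2,3$, the ranks on $S^3J_3$, $\wedge^2J_4$, $\wedge^2J_5$ are $8,4,8$.
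* In $\mathfrak{sl}_n$, nilpotent orbits have dimension at most $n^2-n$. Those with $x^a=0$ have dimension at most $(1-1/a)n^2$.

**Cubic forms.** Let $V=S^3E$ with $p\ne2,3$. An element $a\,\partial/\partial b$ of type $(2)$ has image $a\cdot S^2E$. For type $(3)$, expand $S^3(J_3\oplus k^{n-3})$. This gives
$$r(2)=\tbinom{n+1}2>n^2/2,\qquad r(3)=8+4(n-3)+2\tbinom{n-2}2=n^2-n+2 .$$

For $p=3$ we have $L(\omega_1+\omega_2)=S^3E/E^{[3]}$. In the first count we lose $a^3$ and $ab^2$, and in the second the term $8$ becomes $4$. So
$$r(2)=\tbinom{n+1}2-2,\qquad r(3)=n^2-n-2. \tag{2}$$
For $n\ge5$ these exceed $n^2/2$ and $2n^2/3$ respectively. This suffices because $x^3=0$.

**Other small modules of $SL_4$ and $SL_5$.** On $E\otimes\wedge^2E$, types $(2),(3)$ have ranks $10,16$ when $n=4$. When $n=5$, types $(2),(2,2),(3)$ have ranks at least $19,24,32$, and the same holds on $E\otimes\wedge^3E$.

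* For $L(\omega_1+\omega_2)$ with $p\ne3$, we have $E\otimes\wedge^2E=V\oplus\wedge^3E$. For $n=4$ this gives $r(2)=9>8$ and $r(3)=14>12$. For $n=5$ it gives $r(2)\geq16>12$ and $r(3)\geq26>20$.
* $L(\omega_1+\omega_3)$ has dimension at least $40$ and is a subquotient of the 50-dimensional module $E\otimes\wedge^3E$. So $r(2)\ge9>8$, $r(2,2)\ge14>12$ and $r(3)\ge22>20$.
* $L(2\omega_2)$ has dimension $45$ and is a subquotient of the 55-dimensional module $S^2(\wedge^2E)$. There types $(2),(3)$ have ranks $24,36$. So $r(2)\ge14>12$ and $r(3)\ge26>20$.

**Exterior powers.** We split off one block at a time, using
$$\wedge^j(J_a\oplus E')=\bigoplus_i\wedge^iJ_a\otimes\wedge^{j-i}E'.$$

For $\wedge^4k^9$, types $(2)$ and $(3)$ have ranks $35$ and $70$, and orbit dimensions $16$ and $30$. Every other square-zero type has rank at least $r(2,2)\ge35+10+5>40$. Every remaining type has rank at least $r(3,2)\ge70+4+1>72$.

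For $\wedge^3k^{10}$, sort the types by their largest part. Each type either dominates the test type in its row or is one of the exceptions.

| Largest part | Test type | Its rank is at least | Orbit dimensions are at most | Exceptions (lower bound for rank; orbit dimension) |
|---|---|---|---|---|
| 2 | $(2,2,2)$ | 52 | 50 | $(2)$: 28; 18. $(2,2)$: 44; 32 |
| 3 | $(3,2,2)$ | $56+14$ | 66 | $(3)$: 56; 34. $(3,2)$: 56; 46 |
| 4 | $(4,2)$ | $72+6$ | 75 | $(4)$: 72; 48 |
| $\ge5$ | $(5,2)$ | $88+3$ | 90 | $(5)$: 88; 60 |

For $\wedge^3k^n$ with $n\ge11$, we use induction. Shortening a smallest Jordan block gives an invariant hyperplane $E'$ and lowers the orbit dimension by $2s$. The module $\wedge^3E$ is filtered by $\wedge^3E'$ and $\wedge^2E'$, so it suffices that the rank on $\wedge^2E'$ be at least $2s$.

That rank is always at least $n-3\ge8$, which settles $s\le4$. If $s\ge5$, the type on $E'$ dominates $(2,2,2,2)$. The rank is then at least $4n-24\ge2(n-1)\geq 2s$.

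**Symplectic groups.** A square-zero element of $\mathfrak{sp}_n$ of rank $s$ is a symmetric tensor on an isotropic $s$-space. In every characteristic, these elements form a variety of dimension $s(n+1-s)$.

* For $Sp_4$ we have $E\otimes L(\omega_2)=V\oplus E$. Types $(2)$ and $(2,2)$ act on the 5-dimensional factor with types $(2,2)$ and $(3)$. So $r(2)=8>4$ and $r(2,2)=10>|\Phi|$.
* For $Sp_8$ we have $\wedge^3E=V\oplus E$. If $x^2=0$ and $s=1$, $s=2$ or $s\ge3$, the rank on $V$ is at least $15-1$, $22-2$ or $25-4$. The corresponding dimensions are at most $8,14,20$. If the largest block has size $3$, the rank is at least $30-5$ and the orbit dimension is at most $24$. Otherwise the rank is at least $r(4)=37-3>|\Phi|$.
* For $Sp_{10}$ with $p=2$, $V$ is a 100-dimensional subquotient of $\wedge^3k^{10}$. The rank is at least $44-20>18$ for $s=2$, and at least $52-20>30$ for $s\ge3$. For $s=1$, $x$ is a long root element. The extremal weights alone give rank at least $24>10$.

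**The half-spin module of $D_9$.** Here $\mathfrak{so}_{18}=\wedge^2E$, so $s$ is even, and $V=\wedge^{\rm even}k^9$. In $\mathfrak{sl}_9$, the types $(2),(2,2),(3,3)$ have ranks $64,96,160$ on $V$. This follows from $\wedge^*J_2=J_2\oplus k^2$ and $\wedge^*J_3=J_3^{\oplus2}\oplus k^2$.

Suppose $x^2=0$. Then $x\in\wedge^2U$, where $U=\operatorname{im}x$ is isotropic for the bilinear form. Such elements form a variety of dimension at most $s(18-s)\le80$. For $s\le4$ this is at most $56<64$, which suffices because $x$ degenerates to a root element.

For $s\ge6$, note that $U$ contains a totally singular hyperplane. Write $x=\sum a_i\wedge b_i$ in a basis of $U$ whose vectors, except for the last $b_i$, lie in that hyperplane. By Witt's theorem we may scale the $a_i$ with $i\ge3$ towards zero. So $x$ degenerates under $O_{18}$ to $a_1\wedge b_1+a_2\wedge b_2$, which has rank $96>80$ on both half-spin modules.

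Suppose $x^2\ne0$, so $p\ne2$. Then $x$ degenerates to $e_{\varepsilon_1-\varepsilon_2}+e_{\varepsilon_1+\varepsilon_2}$, which has rank $128$ on $V$. The alternating tensors with $s\le10$ form a variety of dimension $125<128$. If $s\ge12$, then $x$ has at most six blocks. It therefore degenerates to type $(3,3)$ in $\mathfrak{sl}_9$, which has rank $160>|\Phi|=144$.

By Lemma 2, all modules in family IV are good.

## 7. Families V and VI

### The modules with $d=\dim G+1$

For these it suffices to prove $\mathfrak g_v=0$. Generic orbits then have codimension one. If $\mathbb P(V)$ had no dense orbit, it would carry a nonconstant invariant rational function. As $G$ has no characters, its numerator and denominator would be algebraically independent invariants, which is impossible. So there is a dense orbit in $\mathbb P(V)$, and $V$ has a finite étale s.g.p.

For $E\otimes E^{[q]}$ and $E\otimes(E^*)^{[q]}$ we have $\mathfrak g\subset\mathfrak{gl}(E)\otimes1$. This is clear for root vectors. It holds for $\operatorname{Lie}T$ because the weights of the second factor differ by $q$ times a root. A generic vector is an invertible matrix, so $\mathfrak g_v=0$.

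For the 16-dimensional module $S^3E/E^{[3]}$ of $SL_4$, formula (2) gives ranks $8$ and $10$. So $V$ passes the weak test. If $\mathfrak g_v\neq0$, it therefore contains a conjugate of one of the finitely many nonzero traceless matrices $h=\operatorname{diag}(h_i)$ with $h_i\in\mathbb F_3$.

The eigenvalues of $h$ on $V$ are the $h_j-h_i$ with $i\ne j$ and the $-h_i$. So its rank exceeds the dimension of its orbit, contradicting (C).

### The other tensor products in family V

These modules pass the weak test:

* On $E\otimes(\wedge^2E)^{[q]}$ the rank is $6s$. The orbit dimensions for $s=1,2,3$ are at most $6,10,12$.
* On $E^{[q]}\otimes\wedge^2E$ we have $r(2)=8=n^2/2$ and $r(3)=16>|\Phi|$.
* For $Sp_4$ the rank is at least $4s\ge s(5-s)$.

By Lemmas 1 and 2, it remains to show that $G_v(K)=1$. Otherwise $G_v(K)$ contains an element of prime order, necessarily noncentral, whose class is defined over $k$. By (C) it suffices to show that $\operatorname{rk}(g-1)>\dim g^G$ for all such $g$.

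Let $s_M(g)$ be the codimension of the largest eigenspace of $g$ on $M$. Triangularizing $g$ on $M'$ shows that $g-1$ has rank at least $s_M(g)\dim M'$ on $M\otimes M'$.

For $SL_4$, the classes with $s_E=1,2,3$ have dimension at most $6,10,12$. The ranks are at least $8,12,18$, where the first bound uses $s_{\wedge^2E}\ge2$.

For $Sp_4$, an element with $s_E=1$ is a long root element, and $\sigma$ sends it to a short root element, which has $s_E=2$. So the rank is always at least $8$, while nonregular classes have dimension at most $6$. A regular element of prime order has four distinct eigenvalues on $E$, so its rank is at least $12>8$.

### Family VI

Here $G\subsetneq G'\subset GL(V)$, where $G'$ is simple and has a finite s.g.p. $H$ with $H^\circ$ diagonalizable.

Each $h\in H(k)\setminus\{1\}$ fixes a nonzero vector, so it is not central. Its conjugacy class therefore generates $G'$. Hence $ghg^{-1}\notin G$ for general $g\in G'$. It follows that $G_v(K)=1$, so $G_v$ lies in a conjugate of $H^\circ$. Lemma 1(2) shows that $V$ is good.

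Together with Proposition 3, this shows that every $V$ is good, and Theorem A is proved. ∎
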